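# Peakon resolution and locking for semidirect product geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the long-time behaviour of the coupled Camassa–Holm (CH–CH) system, which describes geodesics on $\operatorname{Diff}(\mathbb R)\ltimes\operatorname{Diff}(\mathbb R)$ under weighted $H^1_\alpha$, $H^1_\beta$ norms. Woodfield found numerically that peakons emerge in this system, and that crests of different heights in the two variables travel together. We prove both phenomena on the line, for all $0<\beta\le\alpha$ and for data of any size whose two transported momenta are nonnegative. Every such nonzero solution converges in $H^1\times H^1$ to an infinite train of peakons. Under an explicit support condition, and also for Baire-generic data, every peakon of the train is a locked pair with heights in the ratio $\beta:\alpha$. The energy is then ultimately shared between the two variables in that ratio, however it was shared initially. No integrability is used. The main tool is a maximum principle for the energy of the momentum lying on one side of a point.

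## 1 Introduction and literature review

Since Arnold [1], many fluid models have been understood as geodesic flows on groups of diffeomorphisms. In one dimension the $H^1$ metric gives the Camassa–Holm equation [3], whose solitary waves are peakons. Escher, Ivanov and Kolev [9] replaced the group by its semidirect product with itself. They obtained a coupled CH–CH system and its peakon solutions, and their search for a compatible bi-Hamiltonian structure found none. The same group construction couples coarse and fine deformations in image registration [2].

Woodfield [13] solved the CH–CH system numerically with length scales $\alpha=1$, $\beta=1/2$. Peakons formed from smooth profiles, energy passed between the two variables, and two crests of unequal height were seen moving at a common speed. To our knowledge, no long-time theorem for the coupled system has been published.

More is known for scalar equations. Eckhardt and Teschl [8] used inverse spectral theory to prove that Camassa–Holm solutions split into peakons. Molinet [11] proved asymptotic stability of Camassa–Holm peakons and peakon trains within the class of nonnegative momenta. Chen and Qiao [4] recently proved orbital stability of peakons, under the same sign condition, in the generally non-integrable $b$-family with $b>1$. The first of these results needs a Lax pair, and the other two concern data close to peakons. Paired peakons in a different, cross-coupled system are studied in [6].

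We treat the coupled system without a spectral problem or a smallness assumption. Its two momenta are carried by different velocities, so their characteristics cross, and it has two kinds of peakon. A *pure* peakon appears in the first variable only, while a *locked* peakon appears in both. We prove that solutions resolve into these two kinds (Theorem 3.1), that generically only locked peakons remain (Theorem 4.2), and that infinitely many peakons emerge (Theorem 4.3).

We work on the line, with $\beta\le\alpha$ and nonnegative transported momenta. This includes the length scales of [13]. It does not include the particular computation in [13], which is periodic and does not satisfy the sign condition.

Several ingredients have precedents. The rightward transfer of momentum between particles is familiar from the Toda lattice [12], and it underlies the one-sided moments of [4]. Passing to a limit of translates and proving that the limit is rigid is the strategy of Martel and Merle [10], brought to peakons in [11]. The weighted estimate in Section 4.3 is also of their type. Our compactness comes from a different source, the maximum principle of Section 3.1, which applies to large data.

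### 1.1 Overview

- Section 2 recalls the system and its peakons, and introduces one-sided fields.
- Section 3 proves the resolution theorem. A maximum principle divides the momentum into clusters of bounded diameter, and each cluster is shown to collapse to one peakon.
- Section 4 determines the kind and the number of the peakons.
- Section 5 gives a summary and open problems. The appendix proves global existence and an energy identity.

## 2 Background Material

### 2.1 Geodesics on $\operatorname{Diff}(\mathbb R)\ltimes\operatorname{Diff}(\mathbb R)$

Let $\|u\|_{H^1_\alpha}^2=\int(u^2+\alpha^2u_x^2)\,dx$. The Euler–Poincaré equations for the energy $H=\frac12\|u\|^2_{H^1_\alpha}+\frac12\|v\|^2_{H^1_\beta}$ are [9, 13]
$$
\begin{aligned}
m_t+(um)_x+u_xm+(vn)_x+v_xn&=0,& m&=u-\alpha^2u_{xx},\\
n_t+((u+v)n)_x+(u+v)_xn&=0,& n&=v-\beta^2v_{xx}.
\end{aligned}\tag{2.1}
$$
Thus $u=A*m$ and $v=B*n$, where
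$$A(x)=\frac{1}{2\alpha}e^{-|x|/\alpha},\qquad B(x)=\frac1{2\beta}e^{-|x|/\beta}.$$
In the variables $p=m-n$ and $w=u+v$ the system becomes
$$p_t+(up)_x+u_xp=0,\qquad n_t+(wn)_x+w_xn=0.\tag{2.2}$$
We solve it in Lagrangian form, with flows starting at the identity:
$$\phi_t=u\circ\phi,\quad \psi_t=w\circ\psi,\quad (p\circ\phi)\,\phi_\xi^2=p_0,\quad (n\circ\psi)\,\psi_\xi^2=n_0.\tag{2.3}$$
A $p$-particle moves with velocity $u$, and its weight $p_0\,d\xi/\phi_\xi$ changes at the relative rate $-u_x$. The same holds for an $n$-particle with $w$ in place of $u$. This gives (2.2) in the sense of distributions. We refer to integrals of the momenta as *mass*.

Let $\mathcal X$ be the set of pairs $(p_0,n_0)$ of nonnegative, continuous, integrable functions that vanish at infinity. It is a complete metric space under the $L^1\cap L^\infty$ norm.

**Proposition 2.1.** *For $(p_0,n_0)\in\mathcal X$, problem (2.3) has a unique solution for all $t\in\mathbb R$ with $\phi-\mathrm{id}$ and $\psi-\mathrm{id}$ in $C^1(\mathbb R;C^1_b)$. At each time the flows depend continuously on the data. The mass $M=\int m\,dx$ and the energy $H$ are conserved, and $u,v,u_x,v_x$ are bounded uniformly in time.*

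The proof is in Appendix A.1.

**Example 2.1 (Peakons).** For $\mu>0$ and $\sigma\in\{0,1\}$, a single particle gives the travelling wave
$$u=\mu A(x-ct),\qquad v=\sigma\mu B(x-ct),\qquad c=\mu\Big(\frac1{2\alpha}+\frac{\sigma}{2\beta}\Big).$$
It is *pure* if $\sigma=0$, so that $n=0$, and *locked* if $\sigma=1$, so that $p=0$. The crests of a locked peakon have heights in the ratio $\beta:\alpha$, and its speed is the sum of these heights.

### 2.2 One-sided fields

In all proofs we rescale $x$ and $t$ so that $\alpha=1$, and we put $\kappa=\alpha/\beta\ge1$. Then $B\le\kappa A$. The letter $C$ denotes constants independent of time.

Define
$$u^+(x)=\int_x^\infty A(x-y)m(y)\,dy,\qquad v^+(x)=\int_x^\infty B(x-y)n(y)\,dy,$$
and set $u^-=u-u^+$, $v^-=v-v^+$ and $w^\pm=u^\pm+v^\pm$. Since $0\le n\le m$, we have $0\le v^\pm\le\kappa u^\pm$. Put
$$e^\pm=mu^\pm+nv^\pm=pu^\pm+nw^\pm,\qquad g=2u^+u^-,\qquad f=g+2v^+v^-,$$
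$$S^+=\int_x^\infty m,\qquad E^+=\int_x^\infty e^+,\qquad S^-=\int_{-\infty}^xm,\qquad E^-=\int_{-\infty}^xe^-.$$
Thus $E^+(x)$ is the energy that the momentum to the right of $x$ would have on its own. Direct differentiation gives
$$u_x=u^+-u^-,\quad v_x=\kappa(v^+-v^-),\quad u^\pm_x=\pm\big(u^\pm-\tfrac12m\big),\quad g_x=mu_x,\quad f_x=mu_x+nv_x.\tag{2.4}$$
The interaction energy across $x$ is $H-E^+-E^-=g+2v^+v^-/\kappa$. Also $f\le\frac12(u^2+v^2)$. Hence
$$g\le H-E^+-E^-\le f\le(1+\kappa^2)g,\qquad \int f\,dx\le H.\tag{2.5}$$

For a fixed point $x$, let $u_L,v_L,w_L$ be the velocities generated by the momentum in $(-\infty,x)$. Let $u_R,v_R,w_R$ be those generated by the momentum in $(x,\infty)$.

**Proposition 2.2.** *The functions $S^+$ and $E^+$ are $C^1$ in $(x,t)$, and*
$$S^+_t=up+wn+f,\qquad E^+_t=upu^++wnw^++D^+,\tag{2.6}$$
*where*
$$D^+(x)=\int_x^\infty\big[p\,(u_Lu_R'-u_L'u_R)+n\,(w_Lw_R'-w_L'w_R)\big]\,dy.$$

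The first identity follows from (2.1) and (2.4). The second is derived in Appendix A.2.

**Remark.** The reflection $(x,t)\mapsto(-x,-t)$ preserves the system and exchanges the superscripts $\pm$. Every identity or inequality at a fixed time therefore has a mirror image, in which time derivatives change sign.

## 3 Peakon resolution

**Theorem 3.1 (Resolution).** *Let $0<\beta\le\alpha$, and let $(p_0,n_0)\in\mathcal X$ be nonzero. There is a finite or infinite sequence of masses $\mu_j>0$, kinds $\sigma_j\in\{0,1\}$ and $C^1$ paths $x_j(t)$, with $\sum_j\mu_j\le M$, such that as $t\to\infty$*
$$\Big\|u(t)-\sum_j\mu_jA(\cdot-x_j(t))\Big\|_{H^1}+\Big\|v(t)-\sum_j\sigma_j\mu_jB(\cdot-x_j(t))\Big\|_{H^1}\longrightarrow0.\tag{3.1}$$
*Moreover,*
$$x_j-x_{j+1}\to\infty,\qquad \dot x_j\to c_j:=\mu_j\Big(\frac1{2\alpha}+\frac{\sigma_j}{2\beta}\Big),\qquad H=\frac12\sum_j\mu_jc_j.$$

Theorem 4.3 will show that the sequence is always infinite.

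### 3.1 A maximum principle

An isolated peakon to the right of $x$ contributes $\mu(c/2-\lambda)$ to $E^+-\lambda S^+$. The maximum of this function over $x$ therefore measures how far the fast waves have moved to the front. We show that it cannot decrease, in a form that can be localised.

**Lemma 3.2.** *Fix a time, $\lambda>0$ and $x<\gamma\le\infty$, and put $\varrho=e^+-\lambda m$. Suppose that $\int_x^y\varrho\ge0$ for all $y\in(x,\gamma)$. Then, with $g(\infty)=0$,*
$$D^+(x)-\lambda f(x)\ge\tfrac12\lambda\, g(x)-\big(\kappa^2+\tfrac32\big)\lambda\, g(\gamma).$$

*Proof.* Integrals without limits are over $(x,\infty)$. On this interval $u_L'=-u_L$, $v_L'=-\kappa v_L$ and $v_L\le\kappa u_L$. We also have
$$g(x)=\int u_Lm,\qquad f(x)=\int(u_Lm+\kappa v_Ln),\qquad \int_\gamma^\infty u_Lm\le g(\gamma).$$
If $W\ge0$ is nonincreasing, the hypothesis and the layer-cake formula give $\int_x^\gamma W\varrho\ge0$. Since $\varrho\ge-\lambda m$, such a weight satisfies
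$$\int W\varrho\ge-K\lambda g(\gamma)\qquad\text{whenever } W\le Ku_L.\tag{3.2}$$

Write $u_R=u^++\hat u$ and $v_R=v^++\hat v$, where $\hat u(y),\hat v(y)\ge0$ are generated by the momentum in $(x,y)$. Then $u_R'=u^+-\hat u$ and $v_R'=\kappa(v^+-\hat v)$. Substitution gives
$$D^+-\lambda f=I+\int v_Ln\,Q,$$
where
$$I=\int u_L\big[m(2u^+-\lambda)+n\big((\kappa+1)v^+-(\kappa-1)\hat v\big)\big],$$
$$Q=(\kappa+1)u^++(\kappa-1)\hat u+2\kappa v^+-\kappa\lambda .$$

*The term $I$.* As $u_L$ is nonincreasing, Fubini's theorem gives $\int u_Ln\hat v\le\int u_Lnv^+$. Hence $I\ge\int u_L(2e^+-\lambda m)$. We write $2e^+-\lambda m=\frac12e^++\frac32\varrho+\frac12\lambda m$ and use (3.2) to obtain
$$I\ge\tfrac12\int u_Le^++\tfrac12\lambda g(x)-\tfrac32\lambda g(\gamma).\tag{3.3}$$

*The term in $Q$ before $u^+$ reaches $\lambda$.* Let $y_1=\inf\{y\ge x:u^+(y)\ge\lambda\}\in[x,\infty]$. On $(x,y_1)$ we have $p(u^+-\lambda)\le0$, so $nQ\ge\kappa n(w^+-\lambda)\ge\kappa\varrho$. Applying (3.2) with $W=\kappa v_L\mathbf 1_{(x,y_1)}$ gives
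$$\int_x^{y_1}v_LnQ\ge-\kappa^2\lambda g(\gamma).\tag{3.4}$$
If $y_1=\infty$ the proof is complete.

*The term in $Q$ beyond $y_1$.* Put $\tau=y-y_1$ and $N(\tau)=\int_{y_1}^yn$. For $y'\ge y_1$ we have $|y-y'|\le\tau+(y'-y_1)$. Therefore $u_R(y)\ge e^{-\tau}u^+(y_1)\ge\lambda(1-\tau)$, and
$$Q\ge(\kappa-1)u_R+2\kappa v^+-\kappa\lambda\ge2\kappa v^+-\lambda\big(1+(\kappa-1)\tau\big).$$
By Fubini's theorem, $\int_0^\infty2\kappa e^{-\kappa\tau}nv^+d\tau=\kappa^2\int_0^\infty e^{-\kappa\tau}NN'\,d\tau$. We integrate by parts and then minimise the integrand over $N$:
$$
\begin{aligned}
\int_{y_1}^\infty v_LnQ&\ge v_L(y_1)\int_0^\infty e^{-\kappa\tau}\Big[\frac{\kappa^3}2N^2-\lambda\big(1+\kappa(\kappa-1)\tau\big)N\Big]d\tau\\
&\ge-v_L(y_1)\,\lambda^2\,\frac{2\kappa^2-2\kappa+1}{2\kappa^4}\ \ge\ -\frac{\lambda^2}2u_L(y_1).
\end{aligned}\tag{3.5}
$$
The last step uses $v_L\le\kappa u_L$ and $\kappa^3-(2\kappa^2-2\kappa+1)=(\kappa-1)(\kappa^2-\kappa+1)\ge0$.

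Finally, (2.4) gives $\partial_y[e^{-2\tau}(u^+)^2]=-e^{-2\tau}mu^+$. Hence
$$\int u_Le^+\ge u_L(y_1)\int_0^\infty e^{-2\tau}mu^+d\tau=u_L(y_1)\,u^+(y_1)^2\ge\lambda^2u_L(y_1).$$
The first term of (3.3) thus absorbs the loss in (3.5). Adding (3.3)–(3.5) proves the lemma. ∎

**Proposition 3.3 (Maximum principle).** *Let $\eta=1/(4+4\kappa^2)$ and $\lambda_0>0$, and let $\Phi\in C^1[0,M]$ satisfy $\lambda_0\le\Phi'\le(1+\eta)\lambda_0$. Put $V=E^+-\Phi(S^+)$. Suppose that, at some time, $x$ is a local maximum point of $V$ and also maximises $V$ on $[x,\gamma)$. Then*
$$V_t(x)\ge\tfrac14\lambda_0\,g(x)-\big(\kappa^2+\tfrac32\big)\lambda_0\,g(\gamma).$$

*Proof.* Let $\lambda_*=\Phi'(S^+(x))$. The condition $V_x(x)=0$ says that $e^+=\lambda_*m$ at $x$. By (2.6),
$$V_t=D^+-\lambda_*f+u\,(e^+-\lambda_*m)+vn\,(w^+-\lambda_*).$$
The last term comes from the crossing of characteristics. It is nonnegative, because $n(x)>0$ and $\lambda_*m=e^+\le mw^+$ imply $w^+\ge\lambda_*$.

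For $y\in(x,\gamma)$, maximality gives
$$\int_x^ye^+\ge\Phi(S^+(x))-\Phi(S^+(y))\ge\lambda_0\int_x^ym.$$
So Lemma 3.2 applies with $\lambda_0$. It remains to note that $(\lambda_*-\lambda_0)f\le\frac14\lambda_0g$ by (2.5). ∎

### 3.2 Levels and gaps

We call $s=S^+(x,t)\in[0,M]$ the *level* of $x$. Levels increase from right to left. For $0<s<M$, let $X(s,t)$ be the leftmost point of level $s$. The map $X(\cdot,t)$ pushes Lebesgue measure forward to $m\,dx$.

The $x$-derivatives of $E^\pm$ and $g$ are bounded by $Cm$. We may therefore write
$$E^\pm=h^\pm(s,t),\qquad g=G(s,t),$$
with $h^\pm$ and $G$ Lipschitz in $s$, uniformly in $t$. These functions are continuous, and by (2.6) the functions $h^\pm$ are locally Lipschitz in $t$, uniformly in $s$. Explicitly,
$$G(s,t)=\frac12\int_0^s\!\!\int_s^Me^{-(X(s',t)-X(s'',t))}\,ds''\,ds'.\tag{3.6}$$

By (2.5) and (2.6), $|\frac d{dt}\int\chi m|\le C\|\chi'\|_\infty$ for $\chi\in C^1_b$. Taking a step $\chi$ of width $\ell$ gives $S^+(x+\ell,t')\le S^+(x,t)+C|t'-t|/\ell$. It follows that
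$$X(s+\delta,t')\le X(s,t)+C|t'-t|/\delta\qquad(0<s<s+\delta<M).\tag{3.7}$$

**Definition 3.4.** Let $\Gamma_{s,\varepsilon}(t)$ be the minimum of $G(\cdot,t)$ over the levels within $\varepsilon$ of $s$. A level $s$ is a *gap* if

1. $\int_0^\infty\Gamma_{s,\varepsilon}\,dt<\infty$ for every $\varepsilon>0$, and
2. $h^+(s,t)$ has a limit $h^+_\infty(s)$ as $t\to\infty$.

The set $Z$ of gaps contains $0$ and $M$. It is closed. Indeed, $\Gamma_{s,2\varepsilon}\le\Gamma_{s',\varepsilon}$ when $|s-s'|\le\varepsilon$, and $h^+$ is uniformly Lipschitz in $s$.

**Lemma 3.5.** *If $s\in(0,M)$ satisfies condition 1, then for every small $\varepsilon>0$*
$$X(s-\varepsilon,t)-X(s+\varepsilon,t)\to\infty,\qquad G(s,t)\to0,\qquad h^+(s,t)+h^-(s,t)\to H.$$

*Proof.* Suppose the difference stays bounded along $t_k\to\infty$. By (3.7), $X(s-\varepsilon/2,t)-X(s+\varepsilon/2,t)$ is bounded for $|t-t_k|\le1$, uniformly in $k$. By (3.6), $\Gamma_{s,\varepsilon/4}$ has a positive lower bound on these time intervals, contrary to condition 1. This proves the first limit. The second follows from (3.6) by dominated convergence, and the third from (2.5). ∎

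In particular, $h^-(s,t)\to h^-_\infty(s):=H-h^+_\infty(s)$ for every $s\in Z$.

### 3.3 Confinement

Let $(a,b)$ be a component of $[0,M]\setminus Z$, and put
$$\mu=b-a,\qquad \lambda=\frac{h^+_\infty(b)-h^+_\infty(a)}{b-a}\ge0.$$
We call it a *cluster* if $\lambda>0$. Fix a cluster. Let $L^\pm$ be the affine function that agrees with $h^\pm_\infty$ at $a$ and $b$. Its slope is $\pm\lambda$, and $L^++L^-=H$.

**Proposition 3.6.** *For both signs and every $s\in(a,b)$,*
$$\limsup_{t\to\infty}h^\pm(s,t)<L^\pm(s).$$

*Proof.* Suppose this fails at $s_0$ for one of the signs, which we now fix. We shall construct a gap inside $(a,b)$. Put
$$\Phi_\theta(s)=L^\pm(s)-\delta(s-a)(b-s)+\theta s,\qquad \nu=\tfrac14\delta(s_0-a)(b-s_0).$$
Let $\lambda_0=\lambda/(1+\eta/2)$. Choose $\delta>0$ small, then $\theta_0,\varepsilon>0$ small and $t_0$ large, so that for $|\theta|<\theta_0$:

- $\lambda_0\le\pm\Phi_\theta'\le(1+\eta)\lambda_0$ on $[0,M]$, and $\theta_0M<\nu$;
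- $h^\pm(s,t)-\Phi_\theta(s)\le\nu$ whenever $t\ge t_0$ and $s$ is within $\varepsilon$ of $a$ or $b$.

Define the bounded, locally Lipschitz function
$$F_\theta(t)=\max\big\{h^\pm(s,t)-\Phi_\theta(s):\ s\in[a-\varepsilon,b+\varepsilon]\cap[0,M]\big\}.$$
Testing at $s_0$ shows that $\limsup F_\theta>3\nu$.

Suppose $t>t_0$ and $F_\theta(t)>\nu$. Then every maximiser $s^*(t)$ lies in $(a+\varepsilon,b-\varepsilon)$. At the fixed point $x=X(s^*(t),t)$, the function $E^\pm-\Phi_\theta(S^+)$ is at most $F_\theta$ at nearby times, with equality at time $t$. Their time derivatives therefore agree if $F_\theta'(t)$ exists.

For the upper sign, apply Proposition 3.3 with $\gamma$ at a level that realises $\Gamma_{a,\varepsilon}(t)$, taking $\gamma=\infty$ for level $0$. For the lower sign, apply its mirror image with a level that realises $\Gamma_{b,\varepsilon}(t)$. In either case
$$\pm F_\theta'(t)\ge\tfrac14\lambda_0\,G(s^*(t),t)-\Gamma(t)\qquad\text{a.e. on }\{t>t_0:F_\theta>\nu\},\tag{3.8}$$
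where $\Gamma=C(\Gamma_{a,\varepsilon}+\Gamma_{b,\varepsilon})$ is integrable.

Increase $t_0$ so that $\int_{t_0}^\infty\Gamma<\nu$. With the upper sign, $F_\theta$ cannot then fall from $3\nu$ to $2\nu$. With the lower sign, it cannot rise from $2\nu$ to $3\nu$. Since $F_\theta$ exceeds $3\nu$ at arbitrarily late times, in both cases $F_\theta>2\nu$ eventually.

By (3.8), the bounded function $\pm F_\theta+\int_0^t\Gamma$ is eventually nondecreasing. Hence $F_\theta(t)$ converges, and $G(s^*(t),t)$ is bounded above by an integrable function of $t$.

The function $\theta\mapsto F_\theta(t)$ is convex, with subgradient $-s^*(t)$. Its limit as $t\to\infty$ is also convex. Choose $\theta\in(-\theta_0,\theta_0)$ at which this limit is differentiable. The subgradients then converge, so $s^*(t)\to s_*\in[a+\varepsilon,b-\varepsilon]$.

The level $s_*$ satisfies condition 1 of Definition 3.4. Also $h^\pm(s_*,t)$ converges, because $F_\theta(t)$ does. By Lemma 3.5 this gives condition 2 for either sign. Thus $s_*\in Z\cap(a,b)$, a contradiction. ∎

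**Lemma 3.7.** *For a cluster $(a,b)$ the following hold.*

*(i) On each compact subset of $(a,b)$, $G(\cdot,t)$ has a positive lower bound, uniform for large $t$.*

*(ii) There is $R$ such that, for every small $\varepsilon>0$, $X(a+\varepsilon,t)-X(b-\varepsilon,t)\le R$ for all large $t$. The constant $R$ does not depend on $\varepsilon$.*

*Proof.* Adding the two inequalities of Proposition 3.6 gives $\liminf(H-h^+-h^-)>0$ at each level in $(a,b)$. Part (i) follows from (2.5) and the uniform Lipschitz bound on $G$.

For (ii), put $k_0=\lambda/(1+\kappa)$ and $\varepsilon_0=\min(k_0,\mu/2)$, and let $\varepsilon<\varepsilon_0$. Proposition 3.6 gives $h^+(b,t)-h^+(b-\varepsilon,t)>\lambda\varepsilon$ for large $t$. Since $e^+\le mw^+$, some point $x'$ with level in $(b-\varepsilon,b)$ has $w^+(x')\ge\lambda$. The mass between $x'$ and $X(b-\varepsilon_0,t)$ is at most $\varepsilon_0$, so
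$$k_0\le u^+(x')\le\tfrac12\varepsilon_0+\tfrac12Me^{-(X(b-\varepsilon_0,t)-x')}.$$
Hence $X(b-\varepsilon_0,t)-X(b-\varepsilon,t)\le\log(M/k_0)$. The inequality for $h^-$ gives the same bound for $X(a+\varepsilon,t)-X(a+\varepsilon_0,t)$.

Between the levels $a+\varepsilon_0$ and $b-\varepsilon_0$, part (i) bounds $g$ from below. That interval has bounded length, because $\int g\,dx\le H$. ∎

### 3.4 Rigidity

For a set $I$ of levels, let $m^I$ and $n^I$ be the restrictions of $m$ and $n$ to the points whose level is in $I$.

**Proposition 3.8.** *Let $I=(a,b)$ be a cluster. There are $\sigma\in\{0,1\}$ and a $C^1$ path $x(t)$ such that*
$$(m^I,n^I)(\cdot+x(t),t)\rightharpoonup(\mu\delta_0,\sigma\mu\delta_0),\qquad \dot x(t)\to c:=\mu\big(A(0)+\sigma B(0)\big).$$
*The convergence of measures is against bounded continuous functions.*

*Proof.* **Step 1: limits of translates.** Let $\bar x(t)=X(\frac{a+b}2,t)$. By (3.7) and Lemma 3.7(ii), $\bar x(t+\tau)-\bar x(t)$ stays bounded as $t\to\infty$, uniformly for bounded $\tau$.

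Take any $t_k\to\infty$. Put $u_k(x,t)=u(x+\bar x(t_k),t+t_k)$, and translate the other fields likewise. The velocities are uniformly bounded and Lipschitz in $x$. Convolving (2.2) with $A$ and $B$ shows that they are uniformly Lipschitz in $t$. Along a subsequence they converge locally uniformly on $\mathbb R^2$ to $u_\infty,v_\infty,w_\infty$. For each $t$, the momenta then converge vaguely to nonnegative measures $p_\infty(t),n_\infty(t),m_\infty(t)$, which generate these velocities.

By Lemma 3.5, the levels outside $[a,b]$ escape to infinity in this frame. By Lemma 3.7(ii), $m_\infty(t)$ is thus the weak limit of the translates of $m^I$. It has mass $\mu$, and its support has diameter at most $R$.

Restart the flows at time $t_k$. They converge locally uniformly to the flows of $u_\infty$ and $w_\infty$. Particle weights change by factors between $e^{-C|t|}$ and $e^{C|t|}$, and these bounds pass to the limit. Hence $\operatorname{supp}p_\infty$ is transported by $u_\infty$, and $\operatorname{supp}n_\infty$ by $w_\infty$.

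**Step 2: trajectories move to the rear.** If $p_\infty\ne0$, let $U$ stand for $u$ and choose $z\in\operatorname{supp}p_\infty(0)$. If $p_\infty=0$, let $U$ stand for $w$ and choose $z\in\operatorname{supp}n_\infty(0)$. Suppose that $m_\infty(0)$ gives positive mass to $(y,\infty)$ for some $y>z$.

Let $z(t)<y(t)$ be the trajectories of $U_\infty$ from $z$ and $y$. Let $y_k(t)$ be the trajectory of $U_k$ from $y$, and let $s_k(t)$ be its level. Then $\liminf s_k(0)>a$. By (2.6), evaluated along $y_k$,
$$\dot s_k=f_k+v_kn_k\quad\text{if }U=u,\qquad\qquad \dot s_k=f_k-v_kp_k\quad\text{if }U=w.$$
In the second case, the label $\xi$ of the $p$-particle at $y_k(t)$ satisfies $\dot\xi=v_k/\phi_\xi$. Changing variables by (2.3) gives
$$\int_0^T(v_kp_k)(y_k(t),t)\,dt\le e^{CT}\int_{|\xi-y|\le CT}p_k(\xi,0)\,d\xi\longrightarrow0 .$$

In both cases, therefore, $\dot s_k\ge G(s_k,t_k+t)$, up to an error that tends to zero in $L^1_{\rm loc}$. By Lemma 3.7(i), for each $\varepsilon>0$ there is $T_\varepsilon$ such that $\liminf_ks_k(t)\ge b-\varepsilon$ for all $t\ge T_\varepsilon$. Thus
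$$m_\infty(t)\big((-\infty,y(t))\big)\le\varepsilon\qquad(t\ge T_\varepsilon).$$

**Step 3: the limit is one point.** Since $z(t)\in\operatorname{supp}m_\infty(t)$, the remaining mass lies in $[y(t),z(t)+R]$. In particular $y(t)-z(t)\le R$. By (2.4), almost everywhere on $(z(t),y(t))$,
$$\partial_xU_\infty\ge\tfrac12(\mu-\varepsilon)e^{-R}-\tfrac12(1+\kappa^2)\varepsilon .$$
For small $\varepsilon$ the right-hand side is a positive constant. Then $y(t)-z(t)$ grows exponentially, a contradiction.

So $m_\infty(0)$ has no mass to the right of $z$. The mirror argument, run backwards in time, excludes mass to the left. It applies because Lemma 3.7 holds on every bounded time interval around $t_k$ once $k$ is large. The same reasoning works from any starting time, so $m_\infty(t)$ is always a single atom.

**Step 4: the limit has one kind.** If $p_\infty$ and $n_\infty$ were both nonzero, the atom would follow a trajectory of both $u_\infty$ and $u_\infty+v_\infty$. This is impossible, since then $v_\infty>0$. Hence
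$$(m_\infty,n_\infty)(t)=(\mu\delta_{ct},\sigma\mu\delta_{ct}),\qquad\sigma\in\{0,1\},\quad c=\mu\big(A(0)+\sigma B(0)\big).$$
The atom starts at $0$ because $\bar x$ is a median of $m^I$.

The kernels are continuous, and the interaction with levels below $a$ tends to zero. Therefore $h^+(b,t_k)-h^+(a,t_k)\to\frac12\mu c$, which gives $c=2\lambda$. So $\sigma$ does not depend on the sequence $t_k$.

The measures centred at $\bar x(t)$ thus converge as $t\to\infty$, and $\bar x(t+\tau)-\bar x(t)\to c\tau$ for each $\tau$. The function $\bar x$ is semicontinuous and locally bounded. Let $x$ be its convolution with an even, compactly supported mollifier. Dominated convergence gives $x-\bar x\to0$ and $\dot x\to c$. ∎

### 3.5 Proof of Theorem 3.1

For a finite signed measure $\zeta$,
$$\|A*\zeta\|^2_{H^1_\alpha}=\iint A(x-y)\,d\zeta\,d\zeta,\qquad \|B*\zeta\|^2_{H^1_\beta}=\iint B(x-y)\,d\zeta\,d\zeta.\tag{3.9}$$
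In particular, a set $I$ of levels generates velocities of $H^1$ norm at most $C|I|$. We split $[0,M]$ into $Z$ and the components of its complement.

- For a cluster, Proposition 3.8 and (3.9) show that its velocities differ from a single peakon by $o(1)$ in $H^1\times H^1$.
- For a component with $\lambda=0$, the energy of its momentum is at most $h^+(b,t)-h^+(a,t)$, which tends to zero.
- The energy of $(m^Z,n^Z)$ is at most $C\iint_{Z\times Z}e^{-|X(s,t)-X(s',t)|}\,ds\,ds'$. All but countably many pairs $s<s'$ in $Z$ have a point of $Z$ strictly between them. The integral therefore tends to zero by Lemma 3.5.

The lengths of the components are summable, so dominated convergence gives (3.1), with the sums taken over the clusters. There is at least one cluster because $H>0$.

If cluster $i$ has lower levels than cluster $j$, then $x_i-x_j\to\infty$ by Lemma 3.5. Hence $c_i\ge c_j$, and so $\mu_i\ge2c_j/(1+\kappa)$. Each cluster thus has finitely many predecessors, and the clusters can be numbered from the right. Since the peakons separate, (3.1) and (3.9) give $H=\frac12\sum\mu_jc_j$. ∎

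The same decomposition applied to $p=m-n$ gives
$$\|A*p(t)\|^2_{H^1_\alpha}\longrightarrow A(0)\sum_j(1-\sigma_j)\mu_j^2.\tag{3.10}$$

## 4 Further extensions

Throughout this section the hypotheses of Theorem 3.1 are in force.

### 4.1 Particles fall behind the peakons

Let $\rho=n$ if $n_0\not\equiv0$. Otherwise let $\rho=p$, and note that then $w=u$. In either case $(\rho\circ\psi)\psi_\xi^2=\rho_0$. The Cauchy–Schwarz inequality gives, for $\xi<\xi'$,
$$\Big(\int_\xi^{\xi'}\sqrt{\rho_0}\Big)^2\le\big(\psi(\xi',t)-\psi(\xi,t)\big)\int_{\psi(\xi,t)}^{\psi(\xi',t)}\rho\,dx.\tag{4.1}$$

**Lemma 4.1.** *If $\xi<\sup\operatorname{supp}\rho_0$, then $\psi(\xi,t)-x_j(t)\to-\infty$ for every $j$.*

*Proof.* Let $y(t)$ be any trajectory of $w$. We first show that either $y-x_j\to0$ for some $j$, or $y-x_j\to-\infty$ for all $j$.

Suppose that $y-x_i\to-\infty$ for all $i<j$. Put $z=y-x_j$ and $W_j=\mu_j(A+\sigma_jB)$. The convergence in (3.1) is also uniform in $x$. So for each fixed $\ell$, as $t\to\infty$,
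$$\dot z=W_j(z)-W_j(0)+o(1)\qquad\text{whenever } z\ge-\ell.$$
The profile $W_j$ is strictly decreasing in $|z|$. For each $\varepsilon>0$, the derivative $\dot z$ is therefore eventually below a negative constant on $\{z\ge-\ell,\ |z|\ge\varepsilon\}$.

It follows that $\limsup z\le0$. If $z\le-\varepsilon$ at arbitrarily late times for some $\varepsilon$, then eventually $z\le-\ell$ for every $\ell$. Thus $z\to0$ or $z\to-\infty$, and induction on $j$ proves the alternative.

Now choose an interval to the right of $\xi$ on which $\rho_0>0$. By (4.1), any two trajectories starting in it remain a positive distance apart. Each $x_j$ therefore attracts at most one of them. There are uncountably many such trajectories, so one falls behind every $x_j$. The trajectory from $\xi$ lies further to the left. ∎

### 4.2 Locking

We say that a solution *locks* if $\sigma_j=1$ for every $j$. By (3.10), this is equivalent to $m-n\to0$ in $H^{-1}$.

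**Theorem 4.2 (Locking).**

*(i) If $\sup\operatorname{supp}p_0<\sup\operatorname{supp}n_0\le\infty$, the solution locks.*

*(ii) The data whose solutions lock form a dense $G_\delta$ subset of $\mathcal X$.*

*(iii) For every solution that locks,*
$$\tfrac12\|u(t)\|^2_{H^1_\alpha}\to\frac{\beta}{\alpha+\beta}H,\qquad \tfrac12\|v(t)\|^2_{H^1_\beta}\to\frac{\alpha}{\alpha+\beta}H.$$

*Proof.* (i) Choose $\xi$ strictly between the two suprema. Since $w\ge u$, for $t\ge0$ the support of $p(t)$ lies to the left of $\phi(\xi,t)\le\psi(\xi,t)$. By Lemma 4.1, $p$ eventually vanishes on $[x_j(t)-1,x_j(t)+1]$, for each $j$. Proposition 3.8 then forces $\sigma_j=1$.

(ii) For fixed $t$, the norm $\|A*p(t)\|_{H^1}$ is continuous on $\mathcal X$. This follows from Proposition 2.1 on writing (3.9) in Lagrangian variables. By (3.10) the norm has a limit as $t\to\infty$. The data that lock are therefore the nonzero elements of
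$$\bigcap_{k\ge1}\ \bigcup_{t\ge k}\big\{(p_0,n_0):\|A*p(t)\|_{H^1}<1/k\big\},$$
and they form a $G_\delta$ set. This set is dense by (i): cut off $p_0$ far to the right, and add a small bump to $n_0$ beyond the cut.

(iii) By Theorem 3.1, the two energies tend to $\frac1{4\alpha}\sum\mu_j^2$ and $\frac1{4\beta}\sum\mu_j^2$. Their sum is $H$. ∎

**Example 4.1.** Take $\alpha=1$ and $\beta=1/2$, as in [13]. Let $p_0$ have compact support, and let $n_0$ be a nonzero bump to its right. However small the bump is, $v$ ultimately holds two thirds of the energy. In every emerging peakon, the crest of $v$ is twice as high as that of $u$.

**Remark.** If $n_0\equiv0$, then $v\equiv0$ and all peakons are pure. This is the Camassa–Holm case, where splitting into peakons is due to [8]. It shows that locking cannot hold for all data. By Theorem 4.2, every nonzero solution of this invariant subsystem with data in $\mathcal X$ is unstable within the coupled system.

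### 4.3 The number of peakons

**Theorem 4.3.** *The train in Theorem 3.1 is infinite.*

*Proof.* Suppose it is finite, with smallest speed $c>0$. Then $\sup_{x\le3ct/4}w(x,t)\to0$. Put
$$\omega=e^{-|x-ct/2|/2},\qquad J(t)=\int\omega\,E^-\,dx.$$
Since $E^-(x)\le M\sup_{y\le x}w(y)$, we have $J(t)\to0$.

*Upper bound.* By (2.4), $\partial_x(u^\pm)^2=\pm(2(u^\pm)^2-mu^\pm)$ and $g_x=m(u^+-u^-)$. Integrating against $\omega$, with $|\omega_x|\le\omega/2$, gives
$$\int\omega m(u^++u^-)\ge\tfrac32\int\omega\big((u^+)^2+(u^-)^2\big)\ge\tfrac32\int\omega g,\qquad \int\omega m(u^+-u^-)\le\tfrac12\int\omega g.$$
Subtracting, we obtain $\int\omega g\le2\int\omega e^-$.

The formula for $D^+$ shows that $|D^+(x)|\le Cg(x)\sup_{y\ge x}w(y)$. The mirror image of (2.6) therefore gives
$$E^-_t\ge-C(e^-+g)\sup_{y\le x}w(y).$$
On $x\ge3ct/4$ we have $\omega\le e^{-ct/8}$, and $\int(e^-+g)\,dx\le2H$. Hence, for large $t$,
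$$\dot J=\int\omega\Big(E_t^-+\frac c2e^-\Big)\ge\Big(\frac c2-o(1)\Big)\int\omega e^--Ce^{-ct/8}\ge-Ce^{-ct/8}.$$
Integrating from $t$ to $\infty$ gives $J(t)\le Ce^{-ct/8}$.

*Lower bound.* Choose $\xi<\xi'<\sup\operatorname{supp}\rho_0$ with $\rho_0>0$ on $[\xi,\xi']$. By Lemma 4.1, $w\to0$ along both trajectories, so their positions are $o(t)$. By (4.1), the mass between them is at least $1/t$ for large $t$. Some unit interval to the left of $ct/2$ then carries mass at least $t^{-2}$. Thus
$$J(t)\ge2E^-(ct/2,t)\ge t^{-4}/C,$$
which contradicts the upper bound. ∎

## 5 Conclusion

Summary: For $0<\beta\le\alpha$, every nonzero CH–CH solution on the line with data in $\mathcal X$ resolves into infinitely many peakons, which carry all of the energy. Generically, and whenever $n_0$ extends further to the right than $m_0-n_0$, all of them are locked. In this class, the emergence of peakons and the coupled motion observed in [13] are therefore theorems. For solutions that lock, the final division of the energy is fixed by the metric alone.

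Open problems: Lemma 3.2 uses $B\le\kappa A$, and we have not treated $\beta>\alpha$. We have also not decided whether $\sum_j\mu_j=M$, or whether the speeds $c_j$ are always distinct.

Further challenges: When $m-n$ changes sign, the mass no longer controls the slopes of the velocities, and negative peakons must be included. On the circle peakons meet repeatedly, so a different notion of asymptotic state is needed. It would also be interesting to know whether the vorticity coupling seen in the Euler–Euler system of [13] has a counterpart of Theorem 4.2.

## References

1. V. I. Arnold, Sur la géométrie différentielle des groupes de Lie de dimension infinie et ses applications à l'hydrodynamique des fluides parfaits, *Ann. Inst. Fourier* 16 (1966), 319–361.
2. M. Bruveris, L. Risser and F.-X. Vialard, Mixture of kernels and iterated semidirect product of diffeomorphisms groups, *Multiscale Model. Simul.* 10 (2012), 1344–1368.
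3. R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, *Phys. Rev. Lett.* 71 (1993), 1661–1664.
4. Y. Chen and Z. Qiao, Orbital stability of peakons for the $b$-family of equations, arXiv:2612.21373 (2026).
5. A. Constantin, Existence of permanent and breaking waves for a shallow water equation: a geometric approach, *Ann. Inst. Fourier* 50 (2000), 321–362.
6. C. Cotter, D. Holm, R. Ivanov and J. Percival, Waltzing peakons and compacton pairs in a cross-coupled Camassa–Holm equation, arXiv:1103.3326 (2011).
7. D. G. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, *Ann. of Math.* 92 (1970), 102–163.
8. J. Eckhardt and G. Teschl, On the isospectral problem of the dispersionless Camassa–Holm equation, *Adv. Math.* 235 (2013), 469–495.
9. J. Escher, R. Ivanov and B. Kolev, Euler equations on a semi-direct product of the diffeomorphisms group by itself, *J. Geom. Mech.* 3 (2011), 313–322.
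10. Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, *Arch. Ration. Mech. Anal.* 157 (2001), 219–254.
11. L. Molinet, A Liouville property with application to asymptotic stability for the Camassa–Holm equation, *Arch. Ration. Mech. Anal.* 230 (2018), 185–230.
12. J. Moser, Finitely many mass points on the line under the influence of an exponential potential: an integrable system, *Lecture Notes in Phys.* 38 (1975), 467–497.
13. J. Woodfield, Numerically modelling semidirect product geodesics, arXiv:2505.05167 (2025).

## A Appendix

### A.1 Global solutions

We prove Proposition 2.1 by the Lagrangian method of [7, 5]. Consider pairs $(\phi,\psi)\in(\mathrm{id}+C^1_b)^2$ whose derivatives have positive lower bounds. On this open set, (2.3) is an ordinary differential equation with vector field $(u\circ\phi,w\circ\psi)$, where
$$u(x)=\int\Big[A(x-\phi)\frac{p_0}{\phi_\xi}+A(x-\psi)\frac{n_0}{\psi_\xi}\Big]d\xi,\qquad v(x)=\int B(x-\psi)\frac{n_0}{\psi_\xi}\,d\xi.$$
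The formulae for $u_x$ and $v_x$ have $A'$ and $B'$ in place of $A$ and $B$.

The kernels are bounded and Lipschitz. Each of $A'$, $B'$ is a bounded Lipschitz function plus a multiple of $\operatorname{sgn}$. If $x$ and $\psi$ change by at most $\delta$, then $\operatorname{sgn}(x-\psi(\xi))$ changes only on a set of labels of measure at most $4\delta/\inf\psi_\xi$. The same holds for $\phi$. Since $p_0,n_0\in L^1\cap L^\infty$, the vector field is locally Lipschitz with values in $(C^1_b)^2$. It is also linear and bounded in $(p_0,n_0)$. Picard's theorem gives local existence, uniqueness and continuous dependence.

The momenta remain nonnegative by (2.3). Because $A'$ and $B'$ are odd,
$$\dot M=-\int(pu_x+nw_x)=-\int(mu_x+nv_x)=0.$$
Hence $|u_x|\le u\le M/2$ and $|v_x|\le\kappa v\le\kappa^2M/2$. It follows that $\phi_\xi$ and $\psi_\xi$ lie between $e^{-C|t|}$ and $e^{C|t|}$, so the solution is global. Conservation of $H$ is shown below.

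### A.2 The energy identity

Let $\mathcal E(\xi_1,\xi_2,t)$ be the energy of the $p$-particles with labels above $\xi_1$ together with the $n$-particles with labels above $\xi_2$. By (3.9), it is a sum of double integrals over labels. At each time, the pairs of labels with coincident positions form a null set. Dominated convergence and the continuity of the data therefore show that $\mathcal E$ is $C^1$. We have
$$E^+(x,t)=\mathcal E\big(\phi^{-1}(x,t),\psi^{-1}(x,t),t\big).$$

The motion of the two lower limits contributes $upu^++wnw^+$ to $E^+_t$. At fixed labels, the changes in the positions and weights of the particles contribute
$$\int_x^\infty\big[p\,(uu_R'-u'u_R)+n\,(ww_R'-w'w_R)\big]\,dy.$$
Insert $u=u_L+u_R$ and $w=w_L+w_R$. The terms involving only $R$ cancel pointwise, and what remains is $D^+$. This proves (2.6). The same calculation with all particles included has $u_L=w_L=0$, and gives $\dot H=0$.
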